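\documentclass[11pt,DIV=12,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TSP}{\mathsf{TSP}}
\newcommand{\TwoOPT}{\mathsf{2OPT}}
\newcommand{\uu}{\mathbf{u}}
\DeclareMathOperator{\apx}{apx}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\probab}{\mathbb{P}}
\DeclareMathOperator{\expected}{\mathbb{E}}

\title{The Exact Asymptotics of the Smoothed Approximation Ratio of 2-Opt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 2-opt heuristic for the Euclidean traveling salesperson problem can stop at tours that exceed the optimum by an unbounded factor. K\"unnemann, Manthey, and Veenstra (\emph{Algorithmica}, 2025) showed that Gaussian noise of standard deviation $\sigma$ limits this factor to $O(\log(1/\sigma))$.

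We determine the smoothed approximation ratio, including its leading constant, for $n$ points in any fixed dimension $d\ge2$ and for every $\sigma$. With $\Lambda=\min\{n,\sigma^{-1},\sigma^{-d/(d-1)}n^{-1/d}\}$, it is $(2+o(1))\ln\Lambda/\ln\ln\Lambda$ as $\Lambda\to\infty$, and it is bounded if $\Lambda$ is bounded. Thus, 2-opt is a constant-factor approximation if and only if $\sigma=\Omega(n^{-(d-1)/d^2})$.

The same formula holds in the one-step model with $\Lambda=\min\{n,\phi^{1/(d-1)}\}$, where the best previous bound was $O(\phi^{1/d})$. It also holds in the worst case with $\Lambda=n$, in all dimensions. For $d\ge3$, even the order of growth of the worst-case ratio was open.
\end{abstract}

\section{2-Opt on Perturbed Instances}

In the Euclidean traveling salesperson problem (TSP), we look for a shortest tour through $n$ points in $\real^d$. The 2-opt heuristic exchanges two edges of the current tour for two others as long as this makes the tour shorter. Its approximation ratio compares the longest tour at which it can stop with the shortest tour.

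The known instances with a large ratio are carefully arranged on many length scales. Smoothed analysis, introduced by Spielman and Teng~\cite{ST}, asks how much of such behavior survives when an adversary's instance is subjected to random noise. We answer this question for the approximation ratio of 2-opt. Throughout, we write
\[
 \psi(t)=\frac{\ln t}{\ln\ln t}.
\]

\subsection{Related Results}

\paragraph{Worst case.}
Chandra, Karloff, and Tovey~\cite{CKT} proved an upper bound of $O(\log n)$ in every fixed dimension and a lower bound of $\Omega(\psi(n))$ in the plane. Brodowsky, Hougardy, and Zhong~\cite{BHZ} showed that the ratio in the plane is $\Theta(\psi(n))$. Their proof uses planarity, and they leave the gap open for $d\ge3$.

\paragraph{Smoothed approximation ratio.}
Englert, R\"oglin, and V\"ocking~\cite{ERV} considered the one-step model, in which the points are drawn from densities bounded by $\phi$, and obtained the bound $O(\phi^{1/d})$. For Gaussian noise, K\"unnemann, Manthey, and Veenstra~\cite{KMV} proved the bound $O(\log(1/\sigma))$. They also showed that the planar lower bound of $\Omega(\psi(n))$ persists for $\sigma=O(1/\sqrt n)$. They asked whether their upper bound has a counterpart in the one-step model, and whether more slowly decreasing $\sigma$ suffices to explain good approximation ratios.

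\paragraph{Running-time.}
The smoothed number of iterations is polynomial~\cite{ERV,KMV}, and the bounds for Gaussian noise were improved by Manthey and van Rhijn~\cite{MvR}. We do not study the running-time here.

\subsection{Our Contribution}

In each of the three settings, we identify a parameter $\Lambda$ such that the approximation ratio is
\[
 (2+o(1))\cdot\frac{\ln\Lambda}{\ln\ln\Lambda}\quad\text{as }\Lambda\to\infty,
 \qquad\text{and}\qquad O(1)\quad\text{if }\Lambda=O(1).
\]
Table~\ref{tab} lists the values of $\Lambda$. The upper bounds are Theorems~\ref{thm:scales} and~\ref{thm:upper}, and the lower bounds are Theorem~\ref{thm:lower}. For example, in the plane the ratio is bounded for $\sigma=\Omega(n^{-1/4})$, while it is $\Theta(\psi(n))$ for $\sigma\le n^{-1/4-\eps}$. In terms of $\sigma$ alone, the optimal bound is $(2+o(1))\psi(1/\sigma)$.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}\toprule
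model & range & previous upper bound & $\Lambda$\\\midrule
worst case & $d=2$ & $O(\psi(n))$ \cite{BHZ} & $n$\\
 & $d\ge3$ & $O(\log n)$ \cite{CKT} & $n$\\\midrule
Gaussian & $\sigma\le 1/n$ & as in the worst case & $n$\\
 & $1/n\le\sigma\le n^{-(d-1)/d}$ & $O(\log(1/\sigma))$ \cite{KMV} & $1/\sigma$\\
 & $n^{-(d-1)/d}\le\sigma\le n^{-(d-1)/d^2}$ & $O(\log(1/\sigma))$ \cite{KMV} & $\sigma^{-d/(d-1)}n^{-1/d}$\\
 & $\sigma\ge n^{-(d-1)/d^2}$ & $O(\log(1/\sigma))$ \cite{KMV} & $1$\\\midrule
one-step & $\phi\ge1$ & $O(\phi^{1/d})$ \cite{ERV} & $\min\{n,\phi^{1/(d-1)}\}$\\\bottomrule
\end{tabular}
\caption{The approximation ratio of 2-opt is $(2+o(1))\psi(\Lambda)$, or $O(1)$ for bounded $\Lambda$.}
\label{tab}
\end{table}

\paragraph{Upper bounds.}
Our main tool is deterministic (Section~\ref{sec:length}): the edges of a 2-optimal tour whose lengths lie in a range $[t,\Lambda t]$ contribute at most $(2+o(1))\psi(\Lambda)$ times the optimum. The proof is guided by the principle that a short curve is nearly straight at most places and scales, which is familiar from the analyst's traveling salesman theorem~\cite{Jones,Okikiolu,Schul}. We do not use that theorem, but argue directly with trees. Noise then restricts the range of lengths that matter (Section~\ref{sec:upper}). As in~\cite{KMV}, we compare short edges with the optimum by taking the unperturbed positions into account.

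\paragraph{Lower bounds.}
Section~\ref{sec:lower} builds on the layered construction of~\cite{CKT} and on the padding points of~\cite{KMV}. To reach the constant $2$, we bend the layers and grade the lengths of their edges. To reach the whole range of parameters, we must allow the noise to destroy some parts of the instance. We therefore use many small gadgets and shield each of them so that it works no matter what happens elsewhere. Local configurations in random point sets were used for a different purpose by Frieze and Pegden~\cite{FP}.

\section{2-Optimal Tours and Smoothing Models}

\subsection{2-Optimal Tours}

Let $X$ consist of $n\ge3$ points in $\real^d$. We write $|ab|$ for the Euclidean distance of $a$ and $b$. Tours are directed. An edge $e=(a,b)$ has tail $a$, head $b$, and length $|e|=|ab|$, and $L(F)$ is the total length of a set $F$ of edges. The \emph{slack} of $e=(a,b)$ and $f=(x,y)$ is
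\[
 s(e,f)=|ax|+|by|-|ab|-|xy|.
\]
This is the increase in length caused by the \emph{2-change} that replaces $e$ and $f$ by $\{a,x\}$ and $\{b,y\}$. The slack is symmetric and does not change if both edges are reversed. A tour is \emph{2-optimal} if any two distinct edges of it have non-negative slack. Let $\TSP(X)$ be the length of a shortest tour, let $\TwoOPT(X)$ be the length of a longest 2-optimal tour, and let $\apx(X)=\TwoOPT(X)/\TSP(X)$.

\subsection{Smoothing Models}

In the \emph{Gaussian model}, an adversary picks \emph{origins} $x_1,\dots,x_n\in[0,1]^d$. The instance consists of the points $X_i=x_i+Z_i$, where the $Z_i$ are independent centered Gaussians with covariance matrix $\sigma^2I$. We put $L_0=\sigma n^{1-1/d}$ and
\[
 \Lambda=\max\Bigl\{1,\ \min\bigl\{n,\ \sigma^{-1},\ \sigma^{-1}L_0^{-1/(d-1)}\bigr\}\Bigr\}.
\]
Note that $\sigma^{-1}L_0^{-1/(d-1)}=\sigma^{-d/(d-1)}n^{-1/d}$.

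In the \emph{one-step model}, the adversary picks $n$ densities on $[0,1]^d$ that are bounded by $\phi\ge1$, and the points are drawn independently from them. Here we put $\Lambda=\min\{n,\phi^{1/(d-1)}\}$.

In both models, the smoothed approximation ratio is the supremum of $\expected(\apx(X))$ over the choices of the adversary. Asymptotic notation may hide a dependence on $d$, but on no other parameter. The constants in Theorem~\ref{thm:scales} do not depend on $d$ either.

\section{Length of 2-Optimal Tours}
\label{sec:length}

For $\Lambda\ge1$, let $\kappa(\Lambda)$ be the supremum of
\[
 L\bigl(\{e\in T: t\le|e|\le\Lambda t\}\bigr)\big/\TSP(X)
\]
over all dimensions, all point sets $X$, all 2-optimal tours $T$ through $X$, and all $t>0$. The function $\kappa$ is non-decreasing and satisfies $\kappa(\Lambda\Lambda')\le\kappa(\Lambda)+\kappa(\Lambda')$.

\begin{theorem}\label{thm:scales}
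The function $\kappa$ is finite, and $\kappa(\Lambda)\le(2+o(1))\psi(\Lambda)$ as $\Lambda\to\infty$. Every set $X$ of $n$ points, in any dimension, satisfies $\apx(X)\le1+\kappa(n)$.
\end{theorem}

\subsection{Technical Preparation}

The first lemma is a version of the packing argument of Chandra et al.~\cite{CKT}.

\begin{lemma}\label{lem:pack}
Let $F$ be a set of edges with pairwise non-negative slack, and let $A$ be a set of diameter at most $\ell/8$. At most two edges of $F$ of length at least $\ell$ have their tail in $A$, and at most two have their head in $A$.
\end{lemma}

\begin{proof}
Let $(a,b)$ and $(x,y)$ be two such edges with $a,x\in A$, and let $u,v$ be their unit directions. Going from $b$ to $y$ via $a+\ell u$ and $x+\ell v$ shows that
$|by|\le|ab|+|xy|-2\ell+|ax|+\ell|u-v|$.
Since the slack is non-negative, we get $|u-v|\ge2-2|ax|/\ell\ge7/4>\sqrt3$. The three squared distances between three unit vectors sum to at most $9$, so there is no third edge. For heads, reverse all edges.
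\end{proof}

\begin{lemma}\label{lem:cover}
Let $T$ be a 2-optimal tour.
\begin{enumerate}[label=(\arabic*)]
\item Let $64\eta\le R$, and let $\Gamma$ be a curve of length at most $8R$. The edges of $T$ with length in $[64\eta,R]$ and an endpoint within distance $2\eta$ of $\Gamma$ have total length $O(R\log(R/\eta))$. The hidden constant is absolute.
\item Let $d\ge2$. The edges of $T$ of length at least $t$ that lie in a given cube of side length $D$ have total length $O(D^dt^{1-d})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the edges into classes with lengths in $[\ell,2\ell)$. For~(1), cut $\Gamma$ into $O(R/\ell)$ pieces of length at most $\ell/16$. Their $2\eta$-neighborhoods have diameter at most $\ell/8$, so each class contributes $O(R)$ by Lemma~\ref{lem:pack}. For~(2), only classes with $\ell\le\sqrt dD$ occur. Each has $O((D/\ell)^d)$ edges by Lemma~\ref{lem:pack}, and we sum a geometric series.
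\end{proof}

By a \emph{tree} we mean a finite tree drawn in $\real^d$ with straight edges. Its vertices need not belong to $X$, and crossings are ignored. We regard a tree $S$ as a continuum with total length $|S|$ and path metric $d_S$, so that $|pq|\le d_S(p,q)$. It is \emph{$\eta$-dense} if every point of $X$ is within distance $\eta$ of it. Let $\Phi(\eta)$ be the infimum of the lengths of $\eta$-dense trees. Then $\Phi$ is non-increasing, and $0\le\Phi\le\TSP(X)$.

\subsection{A Narrow Range of Lengths}

The next lemma says that the edges in a narrow range of lengths cover a dense tree essentially at most twice, unless the tree can be shortened at a coarser resolution.

\begin{lemma}\label{lem:window}
Let $\eta>0$, $B\ge K\ge64$, and $R=B\eta$. Let $F$ be the set of edges of a 2-optimal tour with length in $[K\eta,R]$. Then, with an absolute hidden constant,
\[
 L(F)\le\frac{2\,\Phi(\eta)}{1-14/K}+O(B\log B)\cdot\bigl(\Phi(\eta)-\Phi(4R)\bigr).
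\]
\end{lemma}

\begin{proof}
Let $S$ be an $\eta$-dense tree. It suffices to find a $4R$-dense tree $S'$ such that
\begin{equation}\label{eq:window}
 L(F)\le\frac{2|S|}{1-14/K}+O(B\log B)\cdot\bigl(|S|-|S'|\bigr).
\end{equation}

Root $S$ anywhere. Let $S_0$ be the subtree that consists of the root and all points that have a descendant at tree distance at least $R$. Every point of $S$ is within tree distance $R$ of $S_0$. Let $W=|S|-|S_0|$, and let $k$ be the number of leaves of $S_0$ other than the root. Below each of these leaves, a path of length $R$ has been removed. Thus $kR\le W$. The root, the leaves, and the branch points of $S_0$ cut $S_0$ into at most $2k$ paths, which we call \emph{strands}.

For each $a\in X$, fix a point $\bar a\in S$ with $|a\bar a|\le\eta$. Call $a$ \emph{deep} if $d_S(\bar a,S_0)\ge\eta$. If $a$ is not deep, fix $a'\in S_0$ with $|aa'|\le2\eta$. We assign each edge $(a,b)\in F$ to the first of the following four cases that applies. If $k=0$, then Case~1 applies to all edges.

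\paragraph{Case 1: $a$ or $b$ is deep.}
Take a maximal set of deep points $x$ whose points $\bar x$ have pairwise tree distance greater than $2\eta$. The paths of length $\eta$ from these points $\bar x$ towards the root are disjoint, and their interiors avoid $S_0$. So there are at most $W/\eta$ of them, and the deep points are covered by $W/\eta$ balls of radius $3\eta$. By Lemma~\ref{lem:pack}, each ball contains endpoints of at most four edges of $F$. This case contributes at most $4RW/\eta=4BW$.

\paragraph{Case 2: $a'$ or $b'$ is within tree distance $3R$ of an end of a strand.}
The points of $S_0$ with this property are covered by $4k$ curves of length at most $3R$. By Lemma~\ref{lem:cover}(1), this case contributes $O(kR\log B)=O(W\log B)$.

\medskip
For the remaining edges, the points of $S_0$ within tree distance $2R$ of $a'$ form a path $I_a$ in the interior of a strand. The same holds for $b'$ and $I_b$.

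\paragraph{Case 3: $d_S(a',b')\le|a'b'|+\eta$.}
Here $|ab|-4\eta\le d_S(a',b')\le|ab|+5\eta\le2R$. So the edge corresponds to a directed interval from $a'$ to $b'$ in a single strand. Suppose that the intervals of $(a,b)$ and $(x,y)$ have the same direction and overlap in length $w>0$. Then
\[
 d_S(a',x')+d_S(b',y')=d_S(a',b')+d_S(x',y')-2w,
\]
and hence $0\le s((a,b),(x,y))\le18\eta-2w$. This gives $w\le9\eta$. After we cut $5\eta$ off both ends of every interval, intervals of the same direction are therefore disjoint. The interval of $(a,b)$ still has length at least $|ab|-14\eta\ge(1-14/K)|ab|$. As there are two directions, this case contributes at most $2|S|/(1-14/K)$.

\paragraph{Case 4: $d_S(a',b')>|a'b'|+\eta$.}
Take a maximal set $M$ of such edges for which the sets $I_a\cup I_b$ are pairwise disjoint. Every edge of this case has an endpoint $x$ such that $I_x$ meets $I_a$ for some endpoint $a$ of an edge of $M$. Then $x'$ lies in the strand of $a'$, within tree distance $4R$ of $a'$. By Lemma~\ref{lem:cover}(1), this case contributes $O(|M|R\log B)$.

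We now shorten $S_0$, treating the edges $(a,b)\in M$ one at a time. Earlier steps have neither changed $I_a\cup I_b$ nor attached anything to it. The path from $a'$ to $b'$ in the current tree either stays in $I_a$ and has length $d_S(a',b')$, or it starts with a half of $I_a$, which has length $2R$. In both cases, it has an initial piece of length $|a'b'|+\eta$ that lies in $I_a$. We delete the interior of this piece and insert the segment $a'b'$. This yields a tree that is shorter by $\eta$.

Let $S'$ be the final tree. Every deleted point of $S_0$ is within distance $2R$ of some $a'\in S'$. Hence $S'$ is $(\eta+3R)$-dense, and $|S|-|S'|=W+|M|\eta$. Adding up the four cases proves~\eqref{eq:window}.
\end{proof}

\subsection{Total Length}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Let $\Lambda$ be large, and set $K=\ln\ln\Lambda$, $Q=(\ln\Lambda)/K^4$, and $B=KQ$. We cover $[t,\Lambda t]$ by $\lceil\ln\Lambda/\ln Q\rceil=(1+o(1))\psi(\Lambda)$ ranges $[tQ^j,tQ^{j+1}]$ and apply Lemma~\ref{lem:window} to each of them with $\eta_j=tQ^j/K$.

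The first terms of the bounds sum to at most $(2+o(1))\psi(\Lambda)\TSP(X)$. Since $Q\ge4K$, we have $4B\eta_j\le\eta_{j+2}$. So the differences of $\Phi$ sum to at most $\sum_j(\Phi(\eta_j)-\Phi(\eta_{j+2}))\le2\,\TSP(X)$. As $B\log B=o(\psi(\Lambda))$, this proves the bound on $\kappa$. Finiteness for small $\Lambda$ follows from monotonicity.

Finally, no edge is longer than $\TSP(X)$, and the edges shorter than $\TSP(X)/n$ have total length at most $\TSP(X)$. Thus $\apx(X)\le1+\kappa(n)$.
\end{proof}

\section{Upper Bound on the Smoothed Approximation Ratio}
\label{sec:upper}

We call an event \emph{very likely} if it fails with probability $O(\exp(-\Omega(n^{1-1/d})))$.

\begin{theorem}\label{thm:upper}
Fix $d\ge2$. In both smoothing models and for every choice of the adversary, it is very likely that $\apx(X)\le\kappa(\Lambda)+O(1)$. Moreover, $\expected(\apx(X))\le\kappa(\Lambda)+O(1)$.
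\end{theorem}

The bound on the expectation follows from the first claim, because $\apx(X)\le1+\kappa(n)$ always holds. For the same reason, we may ignore the term $n$ in the definition of $\Lambda$.

\subsection{One-Step Model}

We need the bound $\TSP(X)=\Omega(n^{1-1/d}\phi^{-1/d})$ of Englert et al.~\cite{ERV} and include a short proof. Let $C=\int_{\real^d}e^{-|x|}\,\mathrm dx$ and $\mu=(e^2C\phi n)^{1/d}$. Let $Y$ be the length of the path that visits the points in a fixed order. Integrating out one point after the other gives $\expected(e^{-\mu Y})\le(C\phi\mu^{-d})^{n-1}=(e^2n)^{-(n-1)}$. By Markov's inequality and a union bound over the $(n-1)!$ orders that start with $X_1$, we have $\TSP(X)\ge(n-1)/\mu$ with probability at least $1-e^{-(n-1)}$.

Assume this event, and let $\ell=\TSP(X)$. In a 2-optimal tour, the edges shorter than $\ell/n$ contribute at most $\ell$. The edges longer than $\ell^{-1/(d-1)}$ contribute $O(\ell)$ by Lemma~\ref{lem:cover}(2). The ratio of the two thresholds is $n\ell^{-d/(d-1)}=O(\phi^{1/(d-1)})$. Hence $\apx(X)\le\kappa(\phi^{1/(d-1)})+O(1)$, which proves Theorem~\ref{thm:upper} for this model.

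\subsection{Gaussian Model}

Partition $\real^d$ into a grid of \emph{cells} of side length $\sigma$. Let $m_C$ be the number of origins in the cell $C$, and let
\[
 U=\sigma\sum_Cm_C^{1-1/d}\ \ge\ L_0 .
\]
We compare both the optimal tour and the short edges with $U$, using the following tail bounds.

\begin{lemma}\label{lem:conc}
Consider countably many measurable sets with non-negative weights such that every point of $\real^d$ lies in sets of total weight at most $b$. Let $Y$ be the total weight of the sets that contain a point of $X$. Then, for $t>0$,
\[
 \probab(Y\le\expected Y-t)\le\exp\Bigl(-\frac{t^2}{2b\expected Y}\Bigr),\qquad
 \probab(Y\ge\expected Y+t)\le\exp\Bigl(-\frac{t^2}{2b(\expected Y+t/3)}\Bigr).
\]
\end{lemma}

\begin{proof}
Omitting one of the independent points $X_i$ decreases $Y/b$ by an amount in $[0,1]$, and these $n$ amounts sum to at most $Y/b$. These are the hypotheses of the inequality for self-bounding functions of Boucheron, Lugosi, and Massart~\cite{BLM}, and the two bounds are its conclusion for $Y/b$.
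\end{proof}

\subsubsection{Optimal Tour and Short Edges}

\begin{lemma}\label{lem:opt}
It is very likely that $\TSP(X)=\Omega(U)$.
\end{lemma}

\begin{proof}
Split each cell $C$ with $m_C\ge1$ into $q^d$ equal subcubes, where $q=\lceil m_C^{1/d}\rceil$. In each subcube, take the concentric cube of half the side length as a \emph{target} of weight $\sigma/q$. A point with origin in $C$ has density $\Omega(\sigma^{-d})$ throughout $C$, so it hits a given target in $C$ with probability $\Omega(1/m_C)$. Thus every target is hit with probability $\Omega(1)$, and the total weight $Y$ of the targets that are hit satisfies $\expected Y=\Omega(U)$.

By Lemma~\ref{lem:conc} with $b=\sigma$ and $U/\sigma\ge n^{1-1/d}$, it is very likely that $Y=\Omega(U)$ and $Y>\sigma$. Then at least two targets are hit. So any tour runs from each target that is hit to the boundary of its subcube, which gives $\TSP(X)\ge Y/4$.
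\end{proof}

\begin{lemma}\label{lem:short}
It is very likely that, in every 2-optimal tour, the edges of length at most $\sigma$ have total length $O(U)$.
\end{lemma}

\begin{proof}
For $k\ge0$, split every cell into $2^{kd}$ equal cubes, and let $N_k$ be the number of these cubes that contain a point of $X$. By Lemma~\ref{lem:pack}, there are $O(N_k)$ edges with length in $(2^{-k-1}\sigma,2^{-k}\sigma]$. So it suffices to bound $Y=\sum_{k\ge0}2^{-k}\sigma N_k$.

For $z\in\mathbb Z^d$, a point with origin in $C$ lands in the cell $C+\sigma z$ with probability $p_z=O(e^{-|z|^2/4})$. The points with origin in $C$ therefore occupy, in expectation, at most $\min\{2^{kd},m_Cp_z\}$ cubes of level $k$ in that cell. Since $d\ge2$,
\[
 \expected Y\le\sigma\sum_{C,z}\ \sum_{k\ge0}2^{-k}\min\{2^{kd},m_Cp_z\}
 =O\Bigl(\sigma\sum_{C,z}(m_Cp_z)^{1-1/d}\Bigr)=O(U).
\]
Now apply Lemma~\ref{lem:conc} with $b=2\sigma$.
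\end{proof}

\subsubsection{Outliers and Long Edges}

Let $t=3\sqrt d$ if $L_0<1$, and let $t=\max\{\sigma,L_0^{-1/(d-1)}\}$ otherwise.

\begin{lemma}\label{lem:long}
It is very likely that, in every 2-optimal tour, the edges longer than $t$ have total length $O(L_0)$.
\end{lemma}

\begin{proof}
Let $D=\max\{1,\sigma n^{1/(2d)}\}$, and call $X_i$ an \emph{outlier} if $|Z_i|>D$. Let $V$ be the sum of $|Z_i|$ over all outliers. An edge between $X_i$ and $X_j$ that is incident to an outlier has length at most $(\sqrt d+2)\max\{|Z_i|,|Z_j|\}$. So all such edges together have length $O(V)$. For a standard Gaussian vector $Z$, we have
\[
 \expected\bigl(e^{V/\sigma}\bigr)\le\Bigl(1+\expected\bigl(e^{|Z|}\cdot\mathbf 1[\,|Z|>n^{1/(2d)}]\bigr)\Bigr)^n=(1+O(1/n))^n=O(1).
\]
By Markov's inequality, $V\le L_0$ is very likely.

All other edges lie in a cube of side length $3D$. If $L_0<1$, then $D=1$, and none of them is longer than $t$. Otherwise, by Lemma~\ref{lem:cover}(2), those longer than $t$ contribute
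$O(D^dt^{1-d})=O(t^{1-d}+\sigma\sqrt n)=O(L_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for the Gaussian model]
By Lemmas~\ref{lem:opt}, \ref{lem:short}, and~\ref{lem:long}, it is very likely that the edges with length outside $[\sigma,t]$ contribute $O(\TSP(X))$. Then $\apx(X)\le\kappa(t/\sigma)+O(1)$. The claim follows from
$t/\sigma\le3\sqrt d\cdot\max\{1,\min\{\sigma^{-1},\sigma^{-1}L_0^{-1/(d-1)}\}\}$.
\end{proof}

\section{Lower Bound on the Approximation Ratio}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For every $n$, there is a set $X$ of $n$ points in the plane with $\apx(X)\ge(2-o(1))\psi(n)$.
\item Fix $d\ge2$ and $\eps>0$. In both smoothing models, whenever $\Lambda$ is sufficiently large, the adversary can achieve $\apx(X)\ge(2-\eps)\psi(\Lambda)$ with probability at least $1-\eps$.
\end{enumerate}
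\end{theorem}

We first construct a long path whose edges have positive slack. We then turn it into a template that tolerates arbitrary surroundings, and finally place many copies of the template in the unit cube. The construction has an integer parameter $N$, which is always assumed to be sufficiently large.

\subsection{Technical Preparation}

The \emph{excess} of a point $z$ over $e=(a,b)$ is $\ex(z,e)=|az|+|zb|-|ab|$. The \emph{defect} of an edge with respect to a line is its length minus the length of its projection onto the line. For $a\ne0$, let $\hat a=a/|a|$. Edges may have length $0$ in the following lemma.

\begin{lemma}\label{lem:facts}
Let $e=(a,b)$ and $f=(x,y)$.
\begin{enumerate}[label=(\arabic*)]
\item Moving one endpoint by $t$ changes $s(e,f)$ by at most $2t$. We have $s(e,(z,z))=\ex(z,e)$, and $s(e,f)\le\ex(z,e)$ for $z\in\{x,y\}$.
\item If the projections of $e$ and $f$ onto a line are separated by a gap of length $t$, then $s(e,f)$ is at least $2t$ minus the two defects.
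\item $\ex(z,e)\ge|az|\cdot(1-\cos\angle zab)$.
\item If $|a|,|b|\ge1/2$, then $\ex(0,e)\ge|\hat a+\hat b|^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(1) is the triangle inequality. For~(2), bound $|ax|$ and $|by|$ by their projections. For~(3), project $zb$ onto the line through $a$ and $b$. For~(4), going from $a$ to $b$ via $\hat a/2$ and $\hat b/2$ gives $\ex(0,e)\ge(2-|\hat a-\hat b|)/2$, and $4-|\hat a-\hat b|^2=|\hat a+\hat b|^2$.
\end{proof}

\subsection{A Long Path}

Let $\theta=(\ln N)^{-1/2}$ and $\gamma=\theta^2/60$. For $0\le i\le k$, define $x_i=\frac12(1+\gamma)^{i-k}$ and $x_{2k-i}=1-x_i$. Here $k$ is minimal such that $\beta:=x_0\le100\theta^2$. Then $\beta\ge50\theta^2$ and $k=O(\ln N\ln\ln N)$. Let $w(x)=\min\{x,1-x\}$ and $\Delta_i=x_i-x_{i-1}$. Consecutive values $\Delta_i$ differ by a factor of at most $2$, and
\begin{equation}\label{eq:steps}
 \Delta_i\ge\gamma\beta\ge\theta^4/2,\qquad \gamma w(x)/2\le\Delta_i\le\gamma w(x)\quad\text{for }x\in[x_{i-1},x_i].
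\end{equation}

The \emph{tent} is the curve $\tau(x)=(x,\theta w(x))$ from $p=(0,0)$ to $q=(1,0)$. With $p'=(1-2\beta,0)$, the \emph{generator} is the path
\[
 p,\ p',\ \tau(x_0),\ \tau(x_1),\ \dots,\ \tau(x_{2k}),\ q
\]
shown in Figure~\ref{fig}. Its \emph{frame edges} are $e_1=(p,p')$, $e_2=(p',\tau(\beta))$, and $e_3=(\tau(1-\beta),q)$. Its \emph{tent edges} are $f_i=(\tau(x_{i-1}),\tau(x_i))$. We call $f_i$ \emph{active} if $[x_{i-1},x_i]\subseteq[2\beta,1-2\beta]$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=12cm,y=4.5cm]
\draw[->] (0,0)--node[below]{$e_1$}(0.8,0);
\draw[->] (0.8,0)--node[above]{$e_2$}(0.1,0.1);
\draw (0.1,0.1)--(0.5,0.5)--(0.9,0.1);
\draw[->] (0.9,0.1)--node[above right]{$e_3$}(1,0);
\foreach \x in {0.1,0.122,0.15,0.183,0.224,0.273,0.334,0.409,0.5}
 {\fill (\x,\x) circle (1.3pt); \fill ({1-\x},\x) circle (1.3pt);}
\fill (0,0) circle (1.3pt) node[left]{$p$};
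\fill (1,0) circle (1.3pt) node[right]{$q$};
\fill (0.8,0) circle (1.3pt) node[below]{$p'$};
\node[above left] at (0.1,0.1){$\tau(\beta)$};
\node[above] at (0.3,0.32){$f_i$};
\end{tikzpicture}
\caption{The generator, stretched vertically.}
\label{fig}
\end{figure}

To \emph{refine} an active edge, we replace it by the image of the generator under the orientation-preserving similarity that maps $(p,q)$ to this edge. The images of active edges are again active. A \emph{refinement} is a path obtained from the generator by finitely many such steps. Let $P$ be the refinement obtained by refining as long as there is an active edge of length at least $\lambda=(\ln N)^7/N$.

In a refinement, let $P_i$ be the subpath that takes the place of $f_i$. It is either $f_i$ itself or a similar copy of a refinement.

\begin{lemma}\label{lem:shape}
Every refinement has the following properties. Defects refer to the horizontal axis.
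\begin{enumerate}[label=(\arabic*)]
\item All vertices other than $p$ and $q$ lie in $[\beta/2,1-\beta/2]\times[-\theta,\theta]$, and $P_i$ has diameter at most $2\Delta_i\le\theta^2$.
\item Every edge has length at most $1$ and defect at most $\theta^2$.
\item The edges of $P_i$ have defect at most $4\theta^2\Delta_i$. The first coordinates of the inner vertices of $P_i$ lie in $[x_{i-1}+\beta\Delta_i/4,\ x_i-\beta\Delta_i/4]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove~(1) by induction. By the induction hypothesis, $P_i$ has diameter at most $\sqrt{1+4\theta^2}\,|f_i|\le2\Delta_i\le\theta^2$. It contains the point $\tau(x_i)\in[\beta,1-\beta]\times[0,\theta/2]$, which gives the claim.

The frame edges have length at most $1$ and slope at most $\theta$ in absolute value. All other edges have length at most $\theta^2$. This proves~(2).

Consequently, an edge of $P_i$ either has length at most $2\theta^2\Delta_i$, or it has length at most $2\Delta_i$ and an angle of at most $2\theta$ with the horizontal axis. This gives the bound on the defect in~(3). The similarity for $f_i$ maps $(u,v)$ to a point with first coordinate $x_{i-1}+\Delta_i(u\pm\theta v)$. So the last claim follows from~(1) and $\theta^2\le\beta/4$.
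\end{proof}

\begin{lemma}\label{lem:slack}
Any two non-consecutive edges of $P$ have slack at least $(\ln N)^3/N$.
\end{lemma}

\begin{proof}
Consider the smallest copy of the generator from which both edges descend. Its scale is at least $\lambda$, and $\theta^7\lambda\ge(\ln N)^3/N$. It thus suffices to show that, in any refinement, two non-consecutive edges that do not lie in the same $P_i$ have slack at least $\theta^7$.

\paragraph{Two frame edges.}
One of them is $e_3$, and their horizontal gap is $\beta$. By Lemma~\ref{lem:facts}(2), the slack is at least $2\beta-2\theta^2$.

\paragraph{Edges of $P_i$ and $P_j$ with $i<j$.}
Let $\Delta=\max\{\Delta_i,\Delta_j\}$. If $j=i+1$, then one of the edges is not incident to $\tau(x_i)$, so the horizontal gap is at least $\beta\Delta/8$ by Lemma~\ref{lem:shape}(3). If $j>i+1$, then the gap is at least $\max\{\Delta_{i+1},\Delta_{j-1}\}\ge\Delta/2$. In both cases, the slack is at least $(\beta/4-8\theta^2)\Delta\ge\theta^6$.

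\paragraph{A frame edge $e$ and an edge $g$ of $P_i$.}
Let $c=\sqrt{1+\theta^2}-1\ge\theta^2/3$. For $x\in[\beta,1-\beta]$, we have the following bounds.
\begin{itemize}
\item We have $\ex(\tau(x),e_1)\ge\ex(\tau(x),(p,q))\ge c\,w(x)$.
\item If $x\le1/2$, then $\ex(\tau(x),e_2)\ge c(x-\beta)$. This is Lemma~\ref{lem:facts}(3), since the angle at $\tau(\beta)$ is at least $\arctan\theta$.
\item If $x\ge1/2$, then we use $|\tau(x)p'|\ge|\tau(x)q|-2\beta$ and $|e_2|\le1-3\beta+\theta^2\beta^2$ to get
$\ex(\tau(x),e_2)\ge c(1-x)-\theta^2\beta^2\ge\theta^2(1-x)/4$.
\item We have $\ex(\tau(x),e_3)\ge1-\beta-x$, because $|\tau(x)q|\ge|e_3|$.
\end{itemize}
Let $z=\tau(x_{i-1})$. Together with~\eqref{eq:steps}, these bounds give $\ex(z,e)\ge\theta^2w(x_{i-1})/8\ge7\Delta_i$, with two exceptions: $e=e_2$ and $x_{i-1}<2\beta$, or $e=e_3$ and $x_{i-1}>1-2\beta$. Apart from the exceptions, we obtain for $g=(u,v)$ that
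\[
 s(e,g)\ge\ex(z,e)-|zu|-|zv|-|uv|\ge7\Delta_i-6\Delta_i\ge\theta^4/2 .
\]

In both exceptions, $f_i$ is not active, so $g=f_i$. In the first, we have $i\ge2$, and the points $\tau(\beta)$, $z$, $\tau(x_i)$ lie on a line in this order. Hence $s(e_2,f_i)=\ex(z,e_2)\ge c\Delta_1\ge\theta^6/6$. In the second, we have $i<2k$, and $f_i$ and $e_3$ are disjoint segments of one line. Hence $s(e_3,f_i)\ge2\Delta_{2k}\ge\theta^4$.
\end{proof}

\begin{lemma}\label{lem:pathlength}
The path $P$ has length at least $(2-o(1))\psi(N)$. It has $O(N/\ln^5N)$ vertices, and they lie on a curve from $p$ to $q$ of length $1+o(1)$.
\end{lemma}

\begin{proof}
Regard $(p,q)$ as a refined edge of depth $0$, and let $W_j$ be the total length of the refined edges of depth $j$. Then $W_{j+1}\le(1+\theta^2)W_j$. Edges of depth $j$ have length at most $\theta^{2j}$, so $W_j=0$ for $j\ge\psi(N)$. Since $\theta^2\psi(N)=o(1)$, we get $\sum_jW_j=O(\psi(N))$.

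There are at most $\sum_jW_j/\lambda$ refined edges, and each adds $2k+2$ vertices. This gives the number of vertices. To obtain the short curve, we repeat the construction, but replace each refined edge by the tent followed by a trip from $q$ to $p'$ and back. Its length is at most $1+(\theta^2+4\beta)\sum_jW_j=1+o(1)$.

The copies of $e_1$ and $e_2$ show that $L(P)\ge(2-5\beta)\sum_jW_j$. Let $\nu=\ln\ln N$ and
\[
 J=\bigl\lfloor\ln(1/\lambda)/(\nu+\sqrt\nu)\bigr\rfloor=(1-o(1))\psi(N).
\]
It remains to show that $W_j\ge1-o(1)$ for all $j\le J$. Draw $\xi_1,\dots,\xi_J$ independently and uniformly from $[0,1]$. With probability at least $1-5\beta J=1-o(1)$, every $\xi_h$ lies below an active tent edge $f_{i_h}$. Since $\expected(\ln(120/w(\xi_h)))=O(1)$, Markov's inequality gives $\sum_h\ln(120/w(\xi_h))\le J\sqrt\nu$ with probability $1-o(1)$. If both events occur, then~\eqref{eq:steps} yields
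\[
 \prod_{h\le J}\Delta_{i_h}\ge\prod_{h\le J}\frac{\theta^2w(\xi_h)}{120}\ge e^{-J(\nu+\sqrt\nu)}\ge\lambda .
\]
The sequence $(i_1,\dots,i_j)$ addresses an active edge of depth $j$ and length at least $\prod_{h\le j}\Delta_{i_h}\ge\lambda$, so this edge is refined. The same product is the probability of drawing this sequence. Summing over the sequences gives $W_j\ge1-o(1)$.
\end{proof}

\subsection{The Template}

The template consists of a shell and a core. Let $\uu=(1,0,\dots,0)\in\real^d$. We first fix a sufficiently small constant $\alpha>0$, then the shell, and then a sufficiently small constant $\delta\in(0,\alpha^2)$. We assume $1/N\le\delta^2$.

\paragraph{Shell.}
The \emph{shell} $\Sigma$ is a finite set of unit vectors with three properties:
\begin{itemize}
\item its points have pairwise distance at least $\alpha/2$;
\item every unit vector has at least three points of $\Sigma$ within distance $5\alpha$;
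\item it contains neither $\uu$, nor $-\uu$, nor a pair of antipodal points.
\end{itemize}
A slight generic perturbation of a maximal $\alpha$-separated subset of the sphere has these properties.

\paragraph{Core.}
Let $H=\lceil\ln N\rceil$. In the plane of the first two coordinates, draw a square wave: repeat $H$ times the four straight \emph{runs} ``right by $H$, up by $H^2$, right by $H$, down by $H^2$'', and finish with a run to the right by $H$. Cut the wave into unit edges. Replace each vertical unit edge at distance at least $5$ from both ends of its run by a congruent copy of $P$.

Translate the resulting path so that the midpoint of its two ends is $0$. It now lies within distance $2H^2$ of $0$. Add $-(2H^2/\delta)\uu$ as a new first vertex and $(2H^2/\delta)\uu$ as a new last vertex, and scale by $\delta^2/(2H^2)$. The result is the \emph{core}. It is a path from $-\delta\uu$ to $\delta\uu$ whose inner vertices lie within distance $\delta^2$ of $0$.

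\medskip
The \emph{template} $G$ consists of $\Sigma$ and the vertices of the core. Let $b=\delta^2H$ be the scaled length of the vertical runs, and note that $b\to\infty$. Lemma~\ref{lem:pathlength} yields
\begin{equation}\label{eq:template}
 |G|\le N,\qquad \TSP(G)\le(1+o(1))\,b,\qquad L(\text{core})\ge(2-o(1))\,\psi(N)\,b .
\end{equation}
A \emph{piece} of the core is one of its edges, or a pair $(v,v)$ for one of its vertices $v$.

\begin{lemma}\label{lem:core}
Two pieces of the core without a common vertex have slack greater than $8/N$.
\end{lemma}

\begin{proof}
It suffices to prove the bound $(\ln N)^3/N$ before scaling. A single inner vertex can be extended to an edge, away from the other piece. By Lemma~\ref{lem:facts}(1), this does not increase the slack. The following cases remain.

Suppose one piece is the first or the last edge, or the first or the last vertex. Its horizontal defect is $0$, the horizontal gap is at least $1$, and the other piece has defect at most $1$. So the slack is at least $1$.

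Two edges in the same copy of $P$ are covered by Lemma~\ref{lem:slack}. For two other edges of the same run, we project onto the run. By Lemma~\ref{lem:shape}, the gap is at least $\beta/2$, and the slack is at least $\beta-2\theta^2$.

Finally, consider edges of different runs. If one of them is in a copy of $P$, or if the runs are not consecutive, then the edges have length at most $1$ and distance at least $4$. Their slack is then at least $6$. Otherwise, they are unit edges at distances $i$ and $j$ from a corner, where $i+j\ge1$. Their slack is $\sqrt{(i+1)^2+j^2}+\sqrt{i^2+(j+1)^2}-2\ge1$.
\end{proof}

For a center $c$ and a scale $\rho$, the \emph{sites} are the balls of radius $\rho/N$ around the points of $c+\rho G$. They are disjoint by Lemma~\ref{lem:core}. We say that $X$ \emph{contains a copy} of the template at $c$ if every site contains at least one point of $X$, and every point of $X$ at distance less than $3\rho$ from $c$ lies in a site.

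\begin{lemma}\label{lem:plant}
Suppose that $X$ contains $m$ copies of scale $\rho$ whose centers have pairwise distance at least $6\rho$. Then $\TwoOPT(X)\ge(2-o(1))\,\psi(N)\,m\rho b$, regardless of the remaining points of $X$.
\end{lemma}

\begin{proof}
Call a tour \emph{admissible} if, for each copy, it visits the points in the core sites consecutively and site by site, in the order of the core or in the reverse order. An admissible tour has length at least $m\rho(L(\text{core})-2)$. By~\eqref{eq:template}, it suffices to show that a shortest admissible tour $T$ is 2-optimal.

An edge of $T$ is \emph{inner} if both endpoints lie in core sites of the same copy, and \emph{outer} otherwise. A 2-change of two outer edges keeps the tour admissible. So does a 2-change of two edges that both have an endpoint in the same core site, as it only reverses a subpath within this site. All these pairs therefore have non-negative slack.

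Now fix one copy. We may assume that $c=0$, that $\rho=1$, and that $T$ traverses the core from $-\delta\uu$ to $\delta\uu$. Let $(z,a)$ be the edge that enters the core, and let $(a',z')$ be the edge that leaves it.

\paragraph{The points $z$ and $z'$ lie in sites of the shell.}
Suppose that $z$ does not. Then $|z|\ge3$. Take three shell sites whose centers are within distance $5\alpha$ of $\hat z$, and for each of them an edge $(y,y')$ of $T$ that leaves the site. These edges are outer. For the center $y_0$ of such a site, we have $|zy_0|^2=(|z|-1)^2+|z|\cdot|\hat z-y_0|^2$. This gives $\ex(y_0,(z,0))=O(\alpha^2)$ and hence $\ex(y,(z,a))=O(\alpha^2)$. From
\[
 0\le s\bigl((z,a),(y,y')\bigr)=\ex(y,(z,a))+|ay'|-|ay|-|yy'|
\]
and $|yy'|\ge\alpha/4$, we get $|y'|\ge1+\alpha/4-O(\alpha^2)>1+1/N$. So $y'$ lies in no site of this copy, and $|y'|\ge3$. We have found three outer edges of length at least $1$ whose tails form a set of diameter at most $11\alpha$. This contradicts Lemma~\ref{lem:pack}. The argument for $z'$ is symmetric.

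\medskip
Let $g=(x,y)$ be an inner edge of this copy. Let $e$ be an edge that has no endpoint in the sites of $x$ and $y$. We show that $s(e,g)\ge0$. The constants hidden below depend only on $\Sigma$.

\paragraph{Case 1: $e$ is inner.}
If $e$ belongs to another copy, then the edges have length at most $4\delta$ and distance at least $5$, so the slack is positive. Otherwise, move the four endpoints to the centers of their sites. This changes the slack by at most $8/N$, and Lemma~\ref{lem:core} applies.

\paragraph{Case 2: $e=(z,a)$ or $e=(a',z')$.}
Consider $e=(z,a)$. We have $s(e,g)=\ex(x,e)-\ex(x,(a,y))$. Up to errors of $O(\delta^2)$, the point $a$ equals $-\delta\uu$, and the pair $(x,y)$ equals $(0,0)$, $(0,\delta\uu)$, or $(\delta\uu,\delta\uu)$. Thus $\ex(x,(a,y))=O(\delta^2)$. The direction of $x-a$ is within $O(\delta)$ of $\uu$, and the direction of $z-a$ is within $O(\delta)$ of a point of $\Sigma$. As $\uu\notin\Sigma$, Lemma~\ref{lem:facts}(3) gives $\ex(x,e)=\Omega(\delta)$. So the slack is positive for small $\delta$. The edge $(a',z')$ is treated symmetrically, using $-\uu\notin\Sigma$.

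\paragraph{Case 3: $e=(v,v')$ is any other outer edge.}
Then $|v|,|v'|\ge1/2$. Suppose that $s(e,g)<0$. By Lemma~\ref{lem:facts}(1), we have $\ex(0,e)=O(\delta)$. Comparing $e$ with the outer edges $(z,a)$ and $(a',z')$ gives
\begin{align*}
 0&\le s(e,(z,a))=\ex(0,e)-\ex(0,(v,z))+O(\delta),\\
 0&\le s(e,(a',z'))=\ex(0,e)-\ex(0,(v',z'))+O(\delta).
\end{align*}
By Lemma~\ref{lem:facts}(4), the vectors $\hat z+\hat v$, $\hat v+\hat v'$, and $\hat v'+\hat z'$ all have norm $O(\sqrt\delta)$. Hence so does $\hat z+\hat z'$. This is impossible for small $\delta$, since $\Sigma$ contains no antipodal pair.
\end{proof}

\subsection{Placing the Copies}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For~(1), take $d=2$ and $N=n$. Fill up $G$ to $n$ points by adding points sufficiently close to points of $G$, and apply Lemma~\ref{lem:plant} and~\eqref{eq:template}.

For~(2), all asymptotics refer to $\Lambda\to\infty$. For an integer $K\ge1$, we split $[0,1/2]^d$ into $m=K^d$ cubes of side length $8\rho$, where $\rho=1/(16K)$. Let $G^*$ be the union of the sets $c+\rho G$ over the centers $c$ of these cubes. We can visit the cubes in an order in which consecutive cubes are adjacent, and $m\rho=K^{d-1}/16$. Hence
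\[
 \TSP(G^*)\le m\rho\,(\TSP(G)+O(1))\le(1+o(1))\,m\rho b .
\]
In each model, we verify two claims:
\begin{enumerate}[label=(\alph*)]
\item for each center, $X$ contains a copy there with probability $1-o(1)$;
\item $\TSP(X)\le\TSP(G^*)+Y$ for some $Y\ge0$ with $\expected Y=O(m\rho)$.
\end{enumerate}
By Markov's inequality and $b\to\infty$, it then holds with probability $1-o(1)$ that $X$ contains $(1-o(1))m$ copies and $\TSP(X)\le(1+o(1))m\rho b$. In this event, Lemma~\ref{lem:plant} gives $\apx(X)\ge(2-o(1))\psi(N)$.

\paragraph{Gaussian model.}
Let $K=\lceil L_0^{1/(d-1)}\rceil$ and $N=\lfloor\Lambda/\ln\Lambda\rfloor$, so that $\psi(N)=(1-o(1))\psi(\Lambda)$. The definition of $\Lambda$ gives $K\le2/(\sigma\Lambda)$. The sites thus have radius
\[
 \rho/N\ge\sigma\ln\Lambda/32 .
\]
We also have $mN\le n$. This is clear for $K=1$. For $K>1$, it follows from $m\le2^{d-1}L_0K\le2^dn/\Lambda$. We place one origin at each point of $G^*$, and all remaining origins at $(1,\dots,1)$ as padding.

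For~(a), we use $\probab(|Z_i|\ge t\sigma)=O(e^{-t^2/4})$. The copy at $c$ can fail for three reasons.
\begin{itemize}
\item One of its own points leaves its site. This has probability $Ne^{-\Omega(\ln^2\Lambda)}=o(1)$.
\item For some $j\ge1$, a point from a cube whose center has $\ell_\infty$-distance $8j\rho$ from $c$ moves by at least $4j\rho$. This has probability at most $\sum_{j\ge1}O(j^{d-1})Ne^{-\Omega(j^2\Lambda^2)}=o(1)$.
\item A padding point moves by at least $1/2$. This has probability $O(ne^{-1/(16\sigma^2)})=o(1)$, because $\Lambda>1$ implies $\sigma\le n^{-(d-1)/d^2}$, and $n\ge\Lambda$.
\end{itemize}

For~(b), perturbing $G^*$ lengthens its tour by $O(mN\sigma)=O(m\rho)$ in expectation. The shortest tour through at most $n$ independent standard Gaussian points has expected length $O(n^{1-1/d})$~\cite[Lemma~4.5]{KMV}. So the padding points have a tour of expected length $O(L_0)=O(K^{d-1})=O(m\rho)$. Joining the two tours costs $O(1)=O(m\rho)$ in expectation.

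\paragraph{One-step model.}
We may assume $\eps<1$. Let $N=\lfloor\Lambda^{1-\eps/4}\rfloor$, so that $\psi(N)=(1-\eps/4-o(1))\psi(\Lambda)$. Let $M=N\ln^2N\le n$ and $K=\lceil(n/M)^{1/d}\rceil$. Then $2^{-d}M\le n/m\le M$. We draw all points uniformly from the union of the balls of radius $\rho/M$ around the points of $G^*$.

The density of this distribution is $O(M^d/|G|)$. Lemma~\ref{lem:plant}, \eqref{eq:template}, and Theorem~\ref{thm:scales} give $(2-o(1))\psi(N)\le\apx(G)\le1+\kappa(|G|)$, which forces $|G|\ge N^{1-o(1)}$. So the density is at most $N^{d-1+o(1)}\le\Lambda^{d-1}\le\phi$, as required.

All points lie in sites. A given site is empty with probability at most $\exp(-n/(mN))\le\exp(-2^{-d}\ln^2N)$, and a union bound over the at most $N$ sites of a copy proves~(a). Finally, $\TSP(X)\le\TSP(G^*)+2n\rho/M\le\TSP(G^*)+2m\rho$, which proves~(b).
\end{proof}

\section{Concluding Remarks}

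\paragraph{Other norms and neighborhoods.}
Lemma~\ref{lem:pack} holds for every norm on $\real^d$ with $3^d$ in place of $2$, by a volume bound on the number of unit vectors at pairwise distance at least $7/4$. The other arguments of Sections~\ref{sec:length} and~\ref{sec:upper} need only the triangle inequality and the equivalence of norms. Our upper bounds therefore hold for every fixed norm on $\real^d$, with the same leading constant. They also hold for $k$-opt, since $k$-optimal tours are 2-optimal. We have proved matching lower bounds only for 2-opt with Euclidean distances, and it would be interesting to know how the constant and the threshold for $\sigma$ depend on $k$.

\paragraph{Constant ratios.}
For $\sigma=\Omega(n^{-(d-1)/d^2})$, the worst local optimum is within a constant factor of the global optimum. We have not optimized this constant, and the $o(1)$ terms in our bounds decay slowly. Explaining the small ratios seen in experiments will presumably require an analysis of the local optimum that 2-opt actually reaches.

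\begin{thebibliography}{99}
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. A sharp concentration inequality with applications. \emph{Random Structures \& Algorithms}, 16(3):277--292, 2000.
\bibitem{BHZ} U.~A. Brodowsky, S.~Hougardy, and X.~Zhong. The approximation ratio of the $k$-Opt heuristic for the Euclidean traveling salesman problem. \emph{SIAM Journal on Computing}, 52, 2023. arXiv:2109.00069.
\bibitem{CKT} B.~Chandra, H.~Karloff, and C.~Tovey. New results on the old $k$-opt algorithm for the traveling salesman problem. \emph{SIAM Journal on Computing}, 28(6):1998--2029, 1999.
\bibitem{ERV} M.~Englert, H.~R\"oglin, and B.~V\"ocking. Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. \emph{Algorithmica}, 68(1):190--264, 2014.
\bibitem{FP} A.~Frieze and W.~Pegden. Separating subadditive Euclidean functionals. In \emph{Proc.\ STOC}, 2016.
\bibitem{Jones} P.~W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Inventiones Mathematicae}, 102:1--15, 1990.
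\bibitem{KMV} M.~K\"unnemann, B.~Manthey, and R.~Veenstra. Smoothed analysis of the 2-Opt heuristic for the TSP under Gaussian noise. \emph{Algorithmica}, 2025. Numbering as in arXiv:2308.00306.
\bibitem{MvR} B.~Manthey and J.~van Rhijn. Improved smoothed analysis of 2-Opt for the Euclidean TSP. In \emph{Proc.\ ISAAC}, LIPIcs 283, 52:1--52:16, 2023.
\bibitem{Okikiolu} K.~Okikiolu. Characterization of subsets of rectifiable curves in $\real^n$. \emph{Journal of the London Mathematical Society}, 46:336--348, 1992.
\bibitem{Schul} R.~Schul. Subsets of rectifiable curves in Hilbert space---the analyst's TSP. \emph{Journal d'Analyse Math\'ematique}, 103:331--375, 2007.
\bibitem{ST} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51(3):385--463, 2004.
\end{thebibliography}

\end{document}
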